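\documentclass{amsart}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wdist}{wd}

\begin{document}

\title{On the Local Uniqueness of Symmetric Structure in Unitary Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Huang answered a question of Pe\l czy\'nski by proving that isomorphic separable ideals $C_E$ and $C_F$ coincide. We show that the finite-dimensional version of this statement is false. For every $K>1$,
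\begin{enumerate}
\item two unitarily invariant norms on the $n\times n$ matrices can be $K$-isomorphic and have equivalence constant at least $\exp((\log n)^{1/3-o(1)})$;
\item there are separable ideals $C_E\ne C_F$ whose $n\times n$ sections are $K$-isomorphic for infinitely many $n$.
\end{enumerate}
We also prove that the equivalence constant of two $K$-isomorphic unitarily invariant norms is at most $\exp(C\sqrt{\log n\log 2K})$, and obtain a matrix version of Sch\"utt's uniqueness theorem. The upper bound remains true for the weak distance, for which it is sharp.
\end{abstract}
\maketitle

\section{Introduction}

A symmetric sequence space $E$ gives rise to the ideal $C_E$ of compact operators whose singular values belong to $E$. In the same way, a symmetric norm $E$ on $\C^n$ gives a unitarily invariant norm on $M_n$, and we write $C_E^n$ for the resulting space. This paper studies how much of the norm $E$ is remembered by the Banach space $C_E^n$. We compare two norms by their \emph{equivalence constant}
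\[
\Delta(E,F)=\sup_{x\neq0}\frac{\norm{x}_E}{\norm{x}_F}\cdot\sup_{x\ne0}\frac{\norm{x}_F}{\norm{x}_E}.
\]
The Banach--Mazur distance clearly satisfies $\dBM(C_E^n,C_F^n)\le\Delta(E,F)$.

\subsection{The finite-dimensional form of Pe\l czy\'nski's problem}
In 1979, Pe\l czy\'nski asked whether separable symmetric sequence spaces $E$ and $F$ must coincide when $C_E$ and $C_F$ are isomorphic (see \cite{Arazy81,Arazy83}). Arazy \cite{Arazy81} proved this for a large class of spaces, and the isometric case is treated in \cite{HS}. The problem was recently solved in full.

\begin{theorem}[Guo and Huang \cite{GH}]\label{GH}
Let $E$ and $F$ be separable symmetric Banach sequence spaces. If $C_E$ is isomorphic to $C_F$, then $E=F$ with equivalent norms.
\end{theorem}

The finite-dimensional theory of uniqueness was begun by Johnson, Maurey, Schechtman and Tzafriri \cite{JMST}. They asked whether $\Delta(E,F)$ is bounded by a function of $\dBM(E,F)$, and proved this under a $q$-concavity assumption with $q<2$. Gowers \cite{Gowers} showed that the answer is negative in general. In this setting, Pe\l czy\'nski's problem takes the following form.

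\begin{quest}\label{Q}
Is there a function $f$ such that $\Delta(E,F)\le f(\dBM(C_E^n,C_F^n))$ for all $n$ and all symmetric norms $E,F$ on $\C^n$?
\end{quest}

To our knowledge, this question has not been decided before. Theorem~\ref{GH} comes with no such estimate. Gowers's example does not decide it either, because an isomorphism of sequence spaces need not lift to the ideals. Indeed, symmetric bases are not unique in infinite dimensions, whereas ideals are. Our first result answers Question~\ref{Q} in the negative, even for almost isometric spaces.

\begin{theorem}\label{main}
There is a constant $c>0$ with the following property. If $1<K\le4$ and $n$ is a sufficiently large power of two (independently of $K$), then there are symmetric norms $E,F$ on $\C^n$ such that
\[
\dBM(C_E^n,C_F^n)\le K\qquad\text{and}\qquad \Delta(E,F)\ge K^{c(\log n/\log\log n)^{1/3}}.
\]
Moreover, for all $K,M>1$ there are equivalent symmetric norms $E,F$ on $\ell_2$ with $\dBM(C_E,C_F)\le K$ and $\Delta(E,F)\ge M$.
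\end{theorem}

The last assertion shows that Theorem~\ref{GH} has no quantitative version. The failure of local uniqueness can also be seen in a single pair of ideals. For a sequence space $E$, we denote by $C_E^n$ the upper left $n\times n$ corner of $C_E$.

\begin{theorem}\label{pair}
For every $K>1$ there are separable symmetric Banach sequence spaces $E\neq F$ such that $\dBM(C_E^n,C_F^n)\le K$ for infinitely many $n$.
\end{theorem}

By Theorem~\ref{GH}, these two ideals are not isomorphic.

\subsection{A matrix version of Sch\"utt's theorem}
Sch\"utt \cite{Schutt} proved that if $\dBM(E,\ell_2^n)\ge n^\gamma$, then $\Delta(E,F)$ is bounded in terms of $\gamma$ and $\dBM(E,F)$. We prove a counterpart for unitary ideals, which needs only a bound on the weak distance
\[
\wdist(C_E^n,C_F^n)=\min\big\{\norm{A}_{C_E^n\to C_F^n}\norm{B}_{C_F^n\to C_E^n}:\ \tr(BA)=1\big\}.
\]
Here $\tr$ is the normalized trace on the linear maps of $M_n$. By \eqref{average} below, this is the weak distance of Tomczak-Jaegermann \cite{TJ}, which was studied for symmetric bases in \cite{LS}. We have $1\le\wdist\le\dBM$.

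\begin{theorem}\label{upper}
There is a constant $C$ such that, for all symmetric norms $E,F$ on $\C^n$,
\[
\log\Delta(E,F)\cdot\log\Delta(E,\ell_2^n)\le C\log n\cdot\log\big(2\wdist(C_E^n,C_F^n)\big).
\]
\end{theorem}

Since $\Delta(E,F)\le\Delta(E,\ell_2^n)\Delta(F,\ell_2^n)$ and $\dBM(E,\ell_2^n)\le\Delta(E,\ell_2^n)$, we obtain the following.

\begin{corollary}\label{cor}
Suppose that $\wdist(C_E^n,C_F^n)\le K$. Then, with an absolute constant $C$,
\begin{enumerate}
\item[(i)] $\Delta(E,F)\le\exp(C\sqrt{\log n\log 2K})$;
\item[(ii)] $\Delta(E,F)\le(2K)^{C/\gamma}$ whenever $\dBM(E,\ell_2^n)\ge n^\gamma>1$.
\end{enumerate}
\end{corollary}

Part (i) is optimal up to the value of $C$.

\begin{theorem}\label{sharp}
There are constants $K_0,c>0$ such that, whenever $n$ is a power of two and $K_0\le K\le n^c$, there are symmetric norms $E,F$ on $\C^n$ with $\wdist(C_E^n,C_F^n)\le K$ and $\Delta(E,F)\ge\exp(c\sqrt{\log n\log K})$.
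\end{theorem}

\subsection{The method}
We use maps $s(x)=d^{-1/2}\sum_{i\le d}u_ixv_i$ with random unitaries $u_i,v_i$, as in the theory of quantum expanders \cite{Hastings}. Such a map sends a partial isometry of rank $r$ to the sum of a part of rank about $rd$ and a part of rank about $r/d$. Hence an odd number of applications, with arbitrary unitary multiplications in between, cannot return a rank-one matrix to the vicinity of a rank-one matrix.

The difficulty is that $s$ need not have a well-bounded inverse. We therefore combine many commuting copies of $s$ with anticommuting coefficients, as one does to form a Dirac operator (compare \cite{Huang}). The square of the resulting operator $D$ is very close to the identity on all matrices of small rank. The involution $\sgn D$ then inherits the parity property. The last step, which builds two norms from weighted orbits under an operator and the symmetry group, is in the spirit of Gowers's construction \cite{Gowers}.

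\section{Preliminaries}

\subsection{Unitarily invariant norms}
Scalars are complex. For a separable Hilbert space $H$, we write $\norm{\cdot}_p$ for the Schatten norms, $C_2(H)$ for the Hilbert--Schmidt class, $B_2$ for its unit ball, and $\langle x,y\rangle=\Tr(y^*x)$. Let $\cG$ be the group of maps $x\mapsto uxv$ with $u,v$ unitary. By von Neumann's theorem, the $\cG$-invariant norms on the finite rank operators are exactly those induced by symmetric norms $E$. We denote the induced norm by $\norm{\cdot}_E$ as well. The group $\cG$ acts irreducibly on $M_n$, so Schur's lemma gives
\begin{equation}\label{average}
\int_{\cG}g^{-1}Sg\,dg=(\tr S)\,\mathrm{id}\qquad\text{for every linear } S:M_n\to M_n.
\end{equation}

For $\rho>0$, put
\[
\Gamma(\rho)=\{z\text{ of finite rank}:\ \norm{z}_\infty\le\rho^{-1/2},\ \norm{z}_1\le\rho^{1/2}\}.
\]
This set is absolutely convex and $\cG$-invariant, and it is contained in $\min\{1,\sqrt\rho\}B_2$. If $r\le\dim H$ is an integer, then $\Gamma(r)$ is the convex hull of the operators $r^{-1/2}x$, where $x$ is a partial isometry of rank $r$. This follows from the singular value decomposition, since for $k\ge r$ the extreme points of $\{\xi\in\mathbb R^k:\norm{\xi}_\infty\le1,\norm{\xi}_1\le r\}$ have $r$ entries $\pm1$ and all others zero.

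\subsection{Random matrices}
A \emph{Gaussian matrix} is an $N\times N$ matrix $Y$ with independent complex Gaussian entries of variance $1/N$. In its polar decomposition, the unitary factor $W$ is Haar distributed and independent of $|Y|$. Since $\E\Tr|Y|^2=N$ and $\E\Tr|Y|^4=2N$, H\"older's inequality gives
\begin{equation}\label{polar}
\E(Y\mid W)=\gamma_NW,\qquad \gamma_N=N^{-1}\E\Tr|Y|\ge2^{-1/2}.
\end{equation}

For matrices $b=(b_i)$, let $\norm{b}_{RC}=\max\{\norm{\sum b_i^*b_i}_\infty^{1/2},\norm{\sum b_ib_i^*}_\infty^{1/2}\}$. The next proposition is proved in Appendix~\ref{app}.

\begin{proposition}\label{system}
There are absolute constants $\lambda\ge2$ and $d_0\ge4$ with the following property. Let $t,m,d$ be positive integers with $d\ge\max\{d_0,(tm)^{16}\}$, and let $N=d^{5t+2m}$. Then there are self-adjoint unitaries $u_{a,i},v_{a,i}$ $(a\le t,\ i\le d)$ on $(\C^{2N})^{\otimes t}$, acting only on the $a$-th tensor factor, such that:
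\begin{enumerate}
\item[(a)] $\norm{\sum_iu_{a,i}\otimes b_i}_\infty\le\lambda\norm{b}_{RC}$ for all $a$, all $r\le d^m$ and all $b_1,\dots,b_d\in M_r$;
\item[(b)] $\norm{\sum_iu_{a,i}\otimes v_{a,i}^{\top}}_\infty\le\lambda\sqrt d$ for all $a$;
\item[(c)] for every nonempty $S\subset\{1,\dots,t\}$ and all scalars $\alpha_w$,
\[
\Big\|\sum_w\alpha_wu_w\Big\|_\infty\le d^{|S|/4}\norm{\alpha}_2,
\]
where $w=(i_a,j_a)_{a\in S}$ runs over the families with $i_a\ne j_a$ for all $a\in S$, and $u_w=\prod_{a\in S}u_{a,i_a}u_{a,j_a}$.
\end{enumerate}
Statements {\rm(a)} and {\rm(c)} also hold with $v$ in place of $u$.
\end{proposition}

We call such a family a \emph{$(t,m,d)$-system}.

\section{Maps that multiply or divide the rank}\label{shift}

Fix a $(t,m,d)$-system and a nonzero separable Hilbert space $H_0$, and let
\[
H=(\C^{2N})^{\otimes t}\otimes\C^{2^t}\otimes H_0.
\]
On $C_2(H)$, define
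\[
s_a(x)=d^{-1/2}\sum_{i=1}^du_{a,i}\,x\,v_{a,i},\qquad q_a=s_a^2-1 .
\]
The operators $s_a$ are self-adjoint and commute. By (b), $\norm{s_a}\le\lambda$ and $\norm{q_a}\le\lambda^2$. Choose $t$ anticommuting self-adjoint unitaries on the factor $\C^{2^t}$, and let $c_1,\dots,c_t\in\cG$ be the operators of left multiplication by them. They commute with every $s_a$. Hence, for real $\omega_a$, the operator $\sum\omega_ac_as_a$ is self-adjoint and
\begin{equation}\label{dirac}
\Big(\sum_a\omega_ac_as_a\Big)^2=\sum_a\omega_a^2s_a^2 .
\end{equation}
Throughout, $\mu=4\lambda^2$ and $\sgn0=1$.

\begin{lemma}\label{level}
For every positive integer $r\le d^m$, we have $s_a\Gamma(r)\subset\mu\Gamma(rd)+\mu\Gamma(r/d)$.
\end{lemma}

\begin{proof}
We omit the index $a$. We first show that, for isometries $J,J':\C^r\to H$,
\begin{equation}\label{small}
\sum_i\norm{J'^*u_iJ}_2^2\le\mu r .
\end{equation}
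Let $b_i\in M_r$ satisfy $\sum\norm{b_i}_2^2\le1$. Put
\[
\rho=r^{-1}\mathbf 1+\sum b_i^*b_i,\qquad \sigma=r^{-1}\mathbf 1+\sum b_ib_i^*,\qquad f_i=\sigma^{-1/2}b_i\rho^{-1/2}.
\]
Then $\Tr\rho,\Tr\sigma\le2$ and $\norm{f}_{RC}\le\sqrt r$. The map $z\mapsto\sum u_izf_i^*$ on the Hilbert--Schmidt operators from $\C^r$ to $H$ is $\sum u_i\otimes\bar f_i$. By (a),
\[
\Big|\sum_i\Tr(b_i^*J'^*u_iJ)\Big|=\Big|\Big\langle\sum_iu_iJ\rho^{1/2}f_i^*,\ J'\sigma^{1/2}\Big\rangle\Big|\le2\lambda\sqrt r .
\]
Taking the supremum over $b$ proves \eqref{small}. The same estimate holds for the $v_i$.

Let $x=J_1J_2^*$ and $z=J_3J_4^*$ be partial isometries of rank $r$, and let $y=s(x)$. By \eqref{small} and the Cauchy--Schwarz inequality,
\[
|\langle y,z\rangle|=d^{-1/2}\Big|\sum_i\Tr\big((J_3^*u_iJ_1)(J_2^*v_iJ_4)\big)\Big|\le\mu rd^{-1/2}.
\]
So the sum of the $r$ largest singular values of $y$ is at most $\mu rd^{-1/2}$. Write $y=y'+y''$, where $y'$ carries these singular values. Then $\norm{y'}_1\le\mu rd^{-1/2}$ and $\norm{y'}_\infty\le\norm{y}_\infty\le d^{1/2}$, so $r^{-1/2}y'\in\mu\Gamma(r/d)$. Also $\norm{y''}_\infty\le\mu d^{-1/2}$, and $y''$ has rank at most $rd$. Thus $r^{-1/2}y''\in\mu\Gamma(rd)$. The lemma follows by convexity.
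\end{proof}

Let $\Sigma_k$ be the convex hull of the sets $\Gamma(d^j)$ with $0\le j\le k$ and $j\equiv k\pmod2$. Since $\Gamma(1/d)\subset\Gamma(d)$, Lemma~\ref{level} gives
\begin{equation}\label{sigma}
s_a\Sigma_k\subset2\mu\Sigma_{k+1}\quad(k\le m).
\end{equation}
By definition, we also have
\begin{equation}\label{odd}
\norm{z}_\infty\le d^{-1/2}\quad(z\in\Sigma_k,\ k\text{ odd}).
\end{equation}

We next show that the average of the $s_a^2$ is close to $1$ on every matrix of small rank. For a unit vector $y\in C_2(H)$, we regard the $q_a$ as random variables, with probability $\mathbb P_y$ given by their joint spectral measure at $y$.

\begin{lemma}\label{conc}
Let $\delta=2^{-8}$. There is an absolute integer $\kappa\ge1$ with the following property. Let $k\ge1$ satisfy $t_k:=4\kappa k\le t$, and put $Q_k=t_k^{-1}\sum_{a\le t_k}q_a$. If $\norm{y}_2=1$ and $y$ has rank at most $d^k$, then
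\[
\mathbb P_y\big(|Q_k|>\delta/2\big)\le\big(\delta/(2\lambda^2)\big)^{4k}.
\]
\end{lemma}

\begin{proof}
For $S\subset\{1,\dots,t\}$, put $q_S=\prod_{a\in S}q_a$. If $S\ne\emptyset$, then $q_S(x)=d^{-|S|}\sum_wu_wxv_w^*$, with $w$ as in (c). By (c) and duality, $\sum_w|\langle u_w\xi,\xi'\rangle|^2\le d^{|S|/2}$ for unit vectors $\xi,\xi'\in H$, and likewise for $v$. Therefore
\begin{equation}\label{rankone}
|\langle q_Se,e'\rangle|\le d^{-|S|/2}\qquad\text{for rank-one }e,e'\text{ of norm one}.
\end{equation}
If $|S|\ge4k$, it follows that $|\E_yq_S|\le d^{-|S|/2}\norm{y}_1^2\le d^{-|S|/4}\le t^{-|S|}$.

Let $\varepsilon=\delta/(4\lambda^4)$, so that $|\varepsilon q_a|\le1/2$. Expanding the product, we get
\[
\E_y\prod_{a\le t_k}(1\pm\varepsilon q_a)\le\sum_{j<4k}\binom{t_k}{j}+\sum_{j}\binom{t_k}{j}t^{-j}\le2(e\kappa)^{4k}.
\]
Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, on the event $\pm Q_k>\delta/2$ this positive product is at least
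\[
\exp\big(t_k(\varepsilon\delta/2-\varepsilon^2\lambda^4)\big)=\exp\big(t_k\delta^2/(16\lambda^4)\big).
\]
By Markov's inequality, it suffices to choose $\kappa$ with $4e\kappa\exp(-\kappa\delta^2/(16\lambda^4))\le\delta/(2\lambda^2)$.
\end{proof}

\section{Isomorphic unitary ideals with nonequivalent norms}

\subsection{Two norms attached to an operator}
Let $T$ be a self-adjoint contraction on $C_2(H)$. Let $\cA_0$ be the set of rank-one operators of norm one, and put $\cA_{k+1}=\{gTz:g\in\cG,\ z\in\cA_k\}$.

\begin{lemma}\label{norms}
Let $0<\theta<1$ and $\ell\ge1$. Suppose that $\norm{z}_\infty\le\theta^\ell$ for all odd $k\le\ell$ and all $z\in\cA_k$. Then there are symmetric norms $E,F$, equivalent to the $\ell_2$-norm, such that $T$ has norm at most $1/\theta$ both from $C_E$ to $C_F$ and from $C_F$ to $C_E$, and
\[
\Delta(E,F)\ge\theta^{2-2\ell}\norm{Te}_2^2\qquad(e\in\cA_0).
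\]
\end{lemma}

\begin{proof}
Define
\[
\norm{x}_E=\max\Big\{\theta^\ell\norm{x}_2,\ \sup\{\theta^k|\langle x,z\rangle|:\ k\le\ell\text{ even},\ z\in\cA_k\}\Big\},
\]
and define $\norm{x}_F$ in the same way with odd $k$. Both norms are $\cG$-invariant and lie between $\theta^\ell\norm{x}_2$ and $\norm{x}_2$.

If $z\in\cA_k$, then $\langle Tx,z\rangle=\langle x,Tz\rangle$ and $Tz\in\cA_{k+1}$. For $k=\ell$, we use instead $\theta^\ell|\langle Tx,z\rangle|\le\theta^\ell\norm{x}_2$. This gives both bounds on $T$.

For $e\in\cA_0$, we have $\norm{e}_E=1$, and $\norm{e}_F=\theta^\ell$ by the hypothesis. On the other hand, $\norm{Te}_F\ge\theta\norm{Te}_2^2$ and $\norm{Te}_E\le\theta^{-1}\norm{e}_F=\theta^{\ell-1}$. Multiplying the two ratios finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The main step is the following.

\begin{proposition}\label{key}
For every sufficiently large $\ell$ there is a power of two $n_\ell$, with $\log n_\ell\le C\ell^3\log\ell$, which has the following property. For $H=\C^{n_\ell}\otimes H_0$ with arbitrary $H_0$, there is a self-adjoint unitary $T$ on $C_2(H)$ such that $\norm{z}_\infty\le2^{-\ell}$ for all odd $k\le\ell$ and all $z\in\cA_k$.
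\end{proposition}

\begin{proof}
Let $m=5\ell$ and $t=4\kappa m$, and let $d$ be the least power of two with $d\ge(160\mu^3\sqrt t)^{2\ell}$. For large $\ell$, a $(t,m,d)$-system exists. The number $n_\ell=(4N)^t$ is a power of two, and $\log n_\ell\le C\ell^3\log\ell$. Put
\[
D=t^{-1/2}\sum_{a\le t}c_as_a,\qquad T=\sgn D,\qquad Q=Q_m .
\]
By \eqref{dirac}, $D^2=1+Q$.

\emph{Step 1: expansion of $T$.} Let $\beta_j=\binom{-1/2}{j}$, so that $|\beta_j|\le1$, and put
\[
T_j=\beta_jDQ^j,\qquad R_j=T-\sum_{i<j}T_i .
\]
For real $\xi$ and $\zeta=\xi^2-1$, we have
\begin{equation}\label{taylor}
\Big|\sgn\xi-\xi\sum_{i<j}\beta_i\zeta^i\Big|\le4|2\zeta|^j .
\end{equation}
For $|\zeta|\le1/2$, this follows from the series for $\sgn\xi=\xi(1+\zeta)^{-1/2}$. For $|\zeta|\ge1/2$, it follows from $|\xi|\le\frac32|2\zeta|$ and $\sum_{i<j}|\zeta|^i\le2|2\zeta|^{j-1}$.

Let $y$ be a unit vector of rank at most $d^m$. By Lemma~\ref{conc}, for $1\le j\le\ell+1$,
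\[
\norm{Q^jy}_2^2\le(\delta/2)^{2j}+\lambda^{4j}\big(\delta/(2\lambda^2)\big)^{2j}\le\delta^{2j}.
\]
Put $\eta=2\delta=2^{-7}$. By \eqref{taylor} and the identity $T_j=R_j-R_{j+1}$,
\begin{equation}\label{tails}
\norm{R_jy}_2\le4\eta^j\quad(0\le j\le\ell+1),\qquad\norm{T_jy}_2\le8\eta^j\quad(0\le j\le\ell).
\end{equation}

\emph{Step 2: expansion of a word.} Let $z=g_kT\cdots g_1Te$, where $k\le\ell$ is odd, $g_i\in\cG$ and $e\in\cA_0$. For $0\le i\le k$ and $\mathbf j=(j_1,\dots,j_i)\in\mathbb Z_+^i$ with $|\mathbf j|:=j_1+\dots+j_i\le\ell$, put
\[
y(\mathbf j)=g_iT_{j_i}\cdots g_1T_{j_1}e .
\]
For each $i$ there are at most $4^\ell$ such $\mathbf j$. Let $z_i$ be the sum of the corresponding $y(\mathbf j)$, so that $z_0=e$.

The map $D$ multiplies the rank by at most $td\le d^2$, and $Q$ multiplies it by at most $td^2\le d^3$. So every $y(\mathbf j)$ has rank at most $d^{5\ell}=d^m$, and \eqref{tails} gives $\norm{y(\mathbf j)}_2\le8^i\eta^{|\mathbf j|}$. Moreover,
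\[
g_{i+1}Tz_i-z_{i+1}=\sum_{\mathbf j\in\mathbb Z_+^i,\ |\mathbf j|\le\ell}g_{i+1}R_{\ell+1-|\mathbf j|}\,y(\mathbf j).
\]
Since $T$ and the $g_i$ are unitary, another application of \eqref{tails} yields
\[
\norm{z-z_k}_2\le\sum_{i<k}4^\ell\cdot4\cdot8^i\eta^{\ell+1}\le32^\ell\eta^{\ell+1}\le4^{-\ell}.
\]

\emph{Step 3: parity.} By \eqref{sigma}, $D\Sigma_j\subset2\mu\sqrt t\,\Sigma_{j+1}$ and $Q\Sigma_j\subset5\mu^2\Sigma_{j+2}$ for $j<m$. Since $e\in\Sigma_0$, every term of $z_k$ belongs to
\[
(2\mu\sqrt t)^k(5\mu^2)^{|\mathbf j|}\,\Sigma_{k+2|\mathbf j|}.
\]
The index $k+2|\mathbf j|\le 3\ell$ is odd. By \eqref{odd},
\[
\norm{z_k}_\infty\le(40\mu^3\sqrt t)^\ell d^{-1/2}\le4^{-\ell}.
\]
Hence $\norm{z}_\infty\le2\cdot4^{-\ell}\le2^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell=\lfloor c_1(\log n/\log\log n)^{1/3}\rfloor$, with $c_1$ so small that $n_\ell\le n$, and take $H_0=\C^{n/n_\ell}$. Apply Lemma~\ref{norms} to the operator of Proposition~\ref{key}, with $\theta=K^{-1/2}\ge1/2$. Since $T^{-1}=T$, we obtain $\dBM(C_E^n,C_F^n)\le K$ and $\Delta(E,F)\ge K^{\ell-1}$.

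For the last assertion, we may assume $K\le4$. Take $H_0=\ell_2$ and $\ell$ so large that $K^{\ell-1}\ge M$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Here no inverse is needed, and a single map $s_1$ suffices.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $K_0=\max\{d_0,e^{16},(8\lambda)^4\}$ and $\ell=\lfloor c_1(\log n/\log K)^{1/2}\rfloor$. If $c$ is small in terms of $c_1$, then $\ell\ge3$. Let $d$ be the least power of two with $d\ge K^\ell$, and take a $(1,\ell,d)$-system. Since $\log(4N)\le C\ell^2\log K$, a small choice of $c_1$ ensures that $4N$ divides $n$. Thus we may take $\dim H=n$.

Put $T=s_1/\lambda$ and $\theta=K^{-1/4}$. By \eqref{sigma} and \eqref{odd}, every $z\in\cA_k$ with $k\le\ell$ odd satisfies $\norm{z}_\infty\le(8\lambda)^\ell d^{-1/2}\le\theta^\ell$. By \eqref{rankone}, $\norm{s_1e}_2^2\ge1/2$ for all $e\in\cA_0$. Averaging over the matrix units gives $\tr T^2\ge1/(2\lambda^2)$. The norms of Lemma~\ref{norms} therefore satisfy
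\[
\wdist(C_E^n,C_F^n)\le2\lambda^2K^{1/2}\le K,\qquad\Delta(E,F)\ge\frac{K^{(\ell-1)/2}}{2\lambda^2}\ge K^{\ell/6}.\qedhere
\]
\end{proof}

\section{Distinct ideals with isomorphic sections}

To prove Theorem~\ref{pair}, we use infinitely many involutions at once. The factor $\sqrt t$ in Step 3 above would then be unbounded, so we change the weights. For a $(4\kappa m,m,d)$-system and $H_0=\C$, put
\[
D=\sum_a2^{-a}c_as_a,\qquad T=\sgn D .
\]
Then $\norm{D}\le\lambda$, and Lemma~\ref{level} holds with $D$ in place of $s_a$.

\begin{lemma}\label{poly}
There are odd polynomials $p_1,p_2,\dots$, independent of the system, such that
\[
\norm{Ty-p_k(D)y}_2\le3\cdot4^{-k}
\]
whenever $k\le m$ and $y\in\Gamma(r)$ for some positive integer $r\le d^k$.
\end{lemma}

\begin{proof}
Choose an odd real polynomial $p_k$ with $|p_k|\le1$ on $[-\lambda,\lambda]$ and $|p_k-1|\le4^{-k}$ on $[2^{-t_k},\lambda]$. By convexity, we may assume that $y$ is a unit vector of rank $r$. By \eqref{dirac}, $D^2\ge4^{-t_k}t_k(1+Q_k)$. So Lemma~\ref{conc} shows that the spectral measure of $D$ at $y$ gives mass at most $16^{-k}$ to $(-2^{-t_k},2^{-t_k})$. Hence $\norm{Ty-p_k(D)y}_2^2\le5\cdot16^{-k}$.
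\end{proof}

Consider a sequence of such systems with parameters $m_i$ and $d_i=r_i^2$, where the $r_i$ are increasing integers. Suppose that their dimensions satisfy $1=:n_0<n_1<n_2<\cdots$. In this section, $D_i$ and $T_i$ denote the corresponding operators on $M_{n_i}$. Let $P_i$ be the projection of $\ell_2$ onto the first $n_i$ coordinates. We extend $T_i$ to a self-adjoint contraction on $C_2(\ell_2)$ by $T_ix=T_i(P_ixP_i)$.

Let $\cB_{j,0}$ be the set of operators $r_j^{-1/2}x$, where $x$ is a partial isometry of rank $r_j$ on $\ell_2$, and put
\[
\cB_{j,k+1}=\{gT_iz:\ g\in\cG,\ i\ge1,\ z\in\cB_{j,k}\}.
\]
Let $\Lambda_j(L,k)$ be the convex hull of the sets $\Gamma(\rho)$, where
\begin{equation}\label{rho}
\rho=r_j\prod_{i\ge j}d_i^{\,\nu_i},\qquad \nu_i\in\mathbb Z_+,\quad\sum\nu_i\le L,\quad\sum\nu_i\equiv k\pmod 2 .
\end{equation}

\begin{lemma}\label{words}
For all $k\ge0$ and $\varepsilon>0$ there are $L\ge0$ and $C,\Theta\ge1$, depending only on $k$ and $\varepsilon$, with the following property. If
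\begin{equation}\label{growth}
m_i\ge\Theta\quad\text{and}\quad r_i\ge\Theta\,n_{i-1}^{\Theta}\qquad\text{for all }i\ge j,
\end{equation}
then $\cB_{j,k}\subset C\Lambda_j(L,k)+\varepsilon B_2$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, take $L=0$ and $C=\Theta=1$. Let $L,C$ be the constants for $k$ and $\varepsilon/2$. By convexity, it suffices to find $L',C'$ such that, for all sufficiently large $\Theta$,
\[
T_iy\in C'\Lambda_j(L',k+1)+\frac{\varepsilon}{2C}B_2
\]
for every $i$ and every $y\in\Gamma(\rho)$ with $\rho$ as in \eqref{rho}. Let $h$ be the largest index with $\nu_h>0$, and let $h=j$ if there is none.

If $i<h$, then $\rho\ge r_h$, and
\[
\norm{T_iy}_2\le n_i^{1/2}\norm{y}_\infty\le(n_{h-1}/r_h)^{1/2}\le\Theta^{-1/2}.
\]
This is small enough when $\Theta$ is large.

Suppose that $i\ge h$, and write $\rho=\rho_0d_i^{\,\nu_i}$. If $i=j$, then $\rho_0=r_i$. If $i>j$, then $\rho_0\le n_{i-1}^{L+1}\le r_i$ for $\Theta\ge L+1$. In both cases, $\rho\le d_i^{L+1}$. Replacing $y$ by $P_iyP_i\in\Gamma(\rho)$, we may assume that $y\in M_{n_i}$.

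Choose $k'\ge L+1$ with $3\cdot4^{-k'}\le\varepsilon/(4C)$. Put $L'=L+\deg p_{k'}$, and require $\Theta\ge\max\{k',L'+1\}$. By Lemma~\ref{poly}, $T_iy$ is within $\varepsilon/(4C)$ of $p_{k'}(D_i)y$. By Lemma~\ref{level},
\[
D_i\Gamma(\rho_0d_i^{\,\nu})\subset\mu\Gamma(\rho_0d_i^{\,\nu+1})+\mu\Gamma(\rho_0d_i^{\,\nu-1})\qquad(0\le \nu\le L').
\]
When $\nu=0$, the last set is contained in $\mu r_i^{-1/2}B_2$. Since $\norm{D_i}\le\lambda$ and $p_{k'}$ is odd, iteration gives
\[
p_{k'}(D_i)y\in C'\Lambda_j(L',k+1)+C'r_i^{-1/2}B_2,
\]
where $C'$ depends only on $p_{k'}$. It remains to take $\Theta$ so large that $C'\Theta^{-1/2}\le\varepsilon/(4C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pair}]
Let $\theta=K^{-1/2}$, and choose $k_j$ with $j!\,\theta^{k_j}\le1$. Let $C_j$ and $\Theta_j$ be the largest of the constants given by Lemma~\ref{words} for $k\le k_j$ and $\varepsilon=1/j!$. Choose $m_i$ and then $r_i$ inductively, so large that the systems exist, $r_i\ge(i!\,C_i)^2$, and \eqref{growth} holds with $\Theta=\Theta_j$ for every $j$.

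For $x$ of finite rank, define
\[
\norm{x}_E=\max\Big\{\norm{x}_2,\ \sup\{j!\,\theta^k|\langle x,z\rangle|:\ j\ge1,\ k\text{ even},\ z\in\cB_{j,k}\}\Big\},
\]
and define $\norm{x}_F$ in the same way with odd $k$. The terms with $k>k_j$ are at most $\norm{x}_2$. In \eqref{rho}, we always have $\rho\ge r_j$, and $\rho\ge r_j^3$ if $k$ is odd. Hence Lemma~\ref{words} gives, for all $k$ and all $z\in\cB_{j,k}$,
\begin{equation}\label{terms}
j!\,\theta^k|\langle x,z\rangle|\le
\begin{cases}\norm{x}_1+\norm{x}_2,&k\text{ even},\\ r_j^{-1}\norm{x}_1+\norm{x}_2,&k\text{ odd}.\end{cases}
\end{equation}
So both norms are finite, and they are $\cG$-invariant. Let $E$ and $F$ be the completions of $c_{00}$ under the corresponding symmetric norms.

As in Lemma~\ref{norms}, $\norm{T_ix}_F\le\theta^{-1}\norm{x}_E$ and $\norm{T_ix}_E\le\theta^{-1}\norm{x}_F$. Since $T_i$ is an involution on $M_{n_i}$, we get $\dBM(C_E^{n_i},C_F^{n_i})\le K$ for every $i$.

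Finally, let $x\in\cB_{j,0}$ with $j\ge3$. Then $\norm{x}_E\ge j!$. In the definition of $\norm{x}_F$, the terms with index $j'<j$ are at most $(j-1)!$. Those with $j'\ge j$ are at most $2$, by \eqref{terms} and $\norm{x}_1=r_j^{1/2}$. Thus $\norm{x}_E\ge j\norm{x}_F$. The two norms are not equivalent, so $E\ne F$ by the closed graph theorem.
\end{proof}

\section{An upper bound for the equivalence constant}

In this section we prove Theorem~\ref{upper}. Let $\tau=n^{-1}\Tr$ and $|x|_p=\tau(|x|^p)^{1/p}$. We normalize the norms by $\norm{\mathbf 1}_E=\norm{\mathbf 1}_F=1$, so that both lie between $|\cdot|_1$ and $|\cdot|_\infty$. The dual norms $E^*,F^*$ with respect to $\tau(y^*x)$ have the same normalization. Put $w=\wdist(C_E^n,C_F^n)$.

We use the noncommutative Grothendieck inequality of Pisier and Haagerup \cite{Haagerup}. For every bilinear form $V$ on $M_n$, there are states $\varphi_1,\varphi_2,\psi_1,\psi_2$ such that
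\[
|V(x,y)|\le\norm{V}\big(\varphi_1(x^*x)+\varphi_2(xx^*)\big)^{1/2}\big(\psi_1(y^*y)+\psi_2(yy^*)\big)^{1/2},
\]
where $\norm{V}$ is taken with respect to the operator norm.

\begin{lemma}\label{reduce}
There are contractions $A:C_E^n\to C_F^n$ and $B:C_F^n\to C_E^n$, which are also contractions for $|\cdot|_2$, such that $|\tr(BA)|\ge1/L$ with $L=2^{19}w^3$.
\end{lemma}

\begin{proof}
Choose $A_0,B_0$ of norm $\sqrt w$ with $\tr(B_0A_0)=1$. The forms $\tau(yA_0(x))$ and $\tau(yB_0(x))$ have norm at most $\sqrt w$. Let $h$ be the sum of the $\tau$-densities of the eight associated states. Put $\eta=1/(24w)$, $p=1_{[0,8/\eta]}(h)$ and $P(x)=pxp$.

Then $\tau(\mathbf 1-p)\le\eta$, and the maps $PA_0P$ and $PB_0P$ have norm at most $16\sqrt w/\eta=384w^{3/2}$ for $|\cdot|_2$. The map $B_0A_0-PB_0PA_0P$ has rank at most $6\eta n^2$. Its norm on $C_E^n$ is at most $2w$, which bounds its eigenvalues. So its normalized trace has modulus at most $12\eta w=1/2$. Now divide $PA_0P$ and $PB_0P$ by $384w^{3/2}$.
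\end{proof}

For a contraction $A$ of $(M_n,|\cdot|_2)$, write $A_{ij}=A(e_{ij})$ and consider the two Choi matrices
\[
X_1=\sum e_{ij}\otimes A_{ij},\qquad X_2=\sum e_{ji}\otimes A_{ij}.
\]
Put $\chi(A)=n^{-1}\max\{\norm{X_1}_\infty,\norm{X_2}_\infty\}$. Since $\norm{X_k}_2\le n$, we have $\chi(A)\le1$. Comparing matrix entries shows that $\chi(A^*)=\chi(A)$. The next two lemmas treat large and small values of $\chi$.

\begin{lemma}\label{large}
For $A$ as in Lemma~\ref{reduce}, we have $\norm{x}_F\le32\chi(A)^{-3}\norm{x}_E$ for all $x$.
\end{lemma}

\begin{proof}
Composing $A$ with the transposition if necessary, we may assume that $\chi:=\chi(A)=\norm{X_1}_\infty/n$. Let $S_{a,b}(x)=aA(x)b$. Then
\[
\tr S_{a,b}=n^{-2}\sum_{i,j,k,l}a_{ik}(A_{ij})_{kl}b_{lj}.
\]
So there are $a,b$ with $|a|_2=|b|_2=1$ and $\tr S_{a,b}=\chi$. Since $A$ is a Hilbert space contraction, we also have $|\tr S_{a',b'}|\le|a'|_1|b'|_1$ for all $a',b'$.

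Form $a_0,b_0$ from $a,b$ by deleting the singular values larger than $4/\chi$. Then $|a-a_0|_1,|b-b_0|_1\le\chi/4$, and hence $|\tr S_{a_0,b_0}|\ge\chi/2$. The map $S_{a_0,b_0}$ has norm at most $16/\chi^2$ from $C_E^n$ to $C_F^n$. The lemma follows from \eqref{average}.
\end{proof}

\begin{lemma}\label{fourth}
If $A$ is a contraction for $|\cdot|_2$, then
\[
\int_{\cG}|A(gx)|_4\,dg\le3\big(|x|_2+\chi(A)^{1/2}|x|_4\big).
\]
\end{lemma}

\begin{proof}
We may assume that $x$ is diagonal and positive. Let $Y,Y'$ be independent $n\times n$ Gaussian matrices. By \eqref{polar} and Jensen's inequality, $\int|A(gx)|_4^4\,dg\le16\,\E|A(YxY')|_4^4$. We have
\[
A(YxY')=\sum_{k,i,j}x_{kk}Y_{ik}Y'_{kj}A_{ij}.
\]
In Wick's formula for the fourth moment, there are two pairings of the entries of $Y$ and two of the entries of $Y'$. The four combinations give
\begin{align*}
n^4\,\E\norm{A(YxY')}_4^4={}&\norm{x}_2^4\Big(\Tr\big(\textstyle\sum A_{ij}^*A_{ij}\big)^2+\Tr\big(\textstyle\sum A_{ij}A_{ij}^*\big)^2\Big)\\
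&+\norm{x}_4^4\big(\norm{X_1}_4^4+\norm{X_2}_4^4\big).
\end{align*}
For a unit vector $\xi$, we have $\sum_{i,j}\norm{A_{ij}\xi}^2=\sum_k\norm{A^*(e_k\xi^*)}_2^2\le n$, and similarly for the $A_{ij}^*$. So each of the two traces is at most $n^3$. Also $\norm{X_k}_4^4\le\norm{X_k}_2^2\norm{X_k}_\infty^2\le\chi(A)^2n^4$. Therefore
\[
\int_{\cG}|A(gx)|_4^4\,dg\le32\big(|x|_2^4+\chi(A)^2|x|_4^4\big),
\]
which implies the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\Delta=\Delta(E,F)$. The normalization gives $\Delta(E,\ell_2^n)\le n$ and $\Delta\le n^2$. So we may assume that $\Delta\ge2^{20}$. Take $A,B,L$ from Lemma~\ref{reduce}, and put $\chi=\chi(A)\chi(B)$. Lemma~\ref{large}, applied to $A$ and to $B$, gives $\Delta\le2^{10}\chi^{-3}$. Hence $\chi\le\Delta^{-1/6}$.

For $\rho\ge1$, let
\[
h_E(\rho)=\sup\{\norm{x}_E:\ |x|_2\le1,\ |x|_4\le\rho\},
\]
and define $h_F$ likewise. Let $|x|_2\le1$ and $|x|_4\le\rho$, and put $\rho'=\max\{1,\chi(A)^{1/2}\rho\}$. By \eqref{average} applied to $BA$, and by Lemma~\ref{fourth},
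\[
\norm{x}_E\le L\int\norm{A(gx)}_F\,dg\le L\,h_F(\rho')\int\Big(|A(gx)|_2+\frac{|A(gx)|_4}{\rho'}\Big)dg\le7L\,h_F(\rho').
\]
The same argument applies to $F$ and $B$. Combining the two estimates, we obtain
\begin{equation}\label{recur}
h_E(\rho)\le(7L)^2h_E\big(\max\{1,\chi^{1/2}\rho\}\big).
\end{equation}

Let $G=\sup\{\norm{x}_E:|x|_2\le1\}=h_E(n^{1/4})$, and let
\[
k=\lceil3\log n/\log\Delta\rceil\le5\log n/\log\Delta .
\]
Then $\chi^{k/2}n^{1/4}\le1$, so \eqref{recur} gives $G\le(7L)^{2k}h_E(1)$. If $|x|_4\le1$, split $x$ according to whether its singular values exceed $\sqrt G$. This gives $\norm{x}_E\le\sqrt G+G/\sqrt G$. Thus $h_E(1)\le2\sqrt G$, and consequently $G\le4(7L)^{4k}$.

The maps $B^*$ and $A^*$ satisfy the conclusion of Lemma~\ref{reduce} for the pair $E^*,F^*$, with the same value of $\chi$. So the same bound holds for $E^*$. By duality, $\Delta(E,\ell_2^n)\le16(7L)^{8k}$. Taking logarithms completes the proof.
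\end{proof}

For bounded Banach--Mazur distance, a gap remains between the exponent $1/3$ in Theorem~\ref{main} and the exponent $1/2$ in Corollary~\ref{cor}. We also leave open whether Theorem~\ref{pair} holds with ``all $n$'' in place of ``infinitely many $n$''. By Theorem~\ref{upper}, the sections $E^n$ of such an example would have to satisfy $\dBM(E^n,\ell_2^n)=n^{o(1)}$.

\appendix
\section{Proof of Proposition \ref{system}}\label{app}

We use three known results.
\begin{enumerate}
\item (Haagerup and Thorbj\o rnsen \cite{HT}; see \cite[Section 4]{Pisier} for this form.) If the $Y_i$ are independent $N\times N$ Gaussian matrices and $b_i\in M_r$, then
\[
\E\Big\|\sum Y_i\otimes b_i\Big\|_\infty\le C\Big(1+\big((1+\log r)/N\big)^{1/2}\Big)\norm{b}_{RC}.
\]
\item (Meckes and Meckes \cite[Corollary 17]{MM}.) Let $f$ be a real function on a product of copies of $U(N)$, which is $L$-Lipschitz for the $\ell_2$-sum of the Hilbert--Schmidt metrics. Then, for Haar measure, $\mathbb P(f\ge\E f+1)\le\exp(-cN/L^2)$, where $c>0$ is absolute.
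\item (Bonami \cite{Bonami}.) A real polynomial $f$ of degree $k$ in independent random signs satisfies $\norm{f}_{2p}\le(2p-1)^{k/2}\norm{f}_2$ for $p\ge1$.
\end{enumerate}
Recall also that the unit sphere of a $k$-dimensional complex normed space has a $\frac12$-net with at most $5^{2k}$ points. The norm of a linear map is at most twice its maximum on such a net. The combination of (1) with concentration and nets below follows \cite{Pisier}.

Let every $u_{a,i}$ and every $v_{a,i}$ be a matrix $\left(\begin{smallmatrix}0&W\\W^*&0\end{smallmatrix}\right)$ placed in the $a$-th tensor factor, where the matrices $W$ are independent and Haar distributed in $U(N)$.

\emph{Properties {\rm(a)} and {\rm(b)}.} Fix $b_i\in M_r$ with $r\le2N$ and $\norm{b}_{RC}\le1$. By (1), \eqref{polar} and Jensen's inequality, the function $\norm{\sum_iu_{a,i}\otimes b_i}_\infty$ has mean at most an absolute constant $C_0\ge1$. It is $\sqrt d$-Lipschitz. By (2), it exceeds $C_0+1$ with probability at most
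\[
\exp(-cN/d)\le\exp(-cd^{2m+4}).
\]
For (a), it suffices to treat $r=d^m$. Including the case of $v$, we have to control at most $2t\cdot5^{2d^{2m+1}}$ net points. For (b), we condition on the $v_{a,i}$ and take $b_i=d^{-1/2}v_{a,i}^\top\in M_{2N}$, which adds $t$ events. If $d_0$ is large, then (a) and (b) hold with $\lambda=2(C_0+1)$, with probability greater than $1/2$.

\emph{Property {\rm(c)}.} Fix $S$ and $\alpha$ with $\norm{\alpha}_2=1$, and let $X=\sum\alpha_wu_w$. The joint law of the $u_{a,i}$ is unchanged if they are multiplied by independent signs $\epsilon_{a,i}$. Put $\epsilon_w=\prod_{a\in S}\epsilon_{a,i_a}\epsilon_{a,j_a}$. This is a Walsh function of degree $2|S|$, and it arises from exactly $2^{|S|}$ families $w$.

Expand $\Tr(X^*X)^p$ and average over the signs. Every product of the $\epsilon_w$ has mean $0$ or $1$, and every product of the $u_w$ and their adjoints is unitary. Hence, by (3),
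\[
\E\Tr(X^*X)^p\le(2N)^t\,\E\Big(\sum_w|\alpha_w|\epsilon_w\Big)^{2p}\le(2N)^t\,(2\sqrt2\,p)^{2p|S|}.
\]
Taking $p=\lceil t\log2N\rceil$, we get $\E\norm{X}_\infty\le(5p)^{|S|}$.

Since $\norm{\alpha}_1\le d^t$, the function $\norm{X}_\infty$ is $2td^t$-Lipschitz. By (2), it exceeds its mean by $1$ with probability at most $\exp(-cd^{3t+1})$, provided $d_0$ is large. Over all $S$, and for both $u$ and $v$, there are at most $2^{t+1}5^{2d^{2t}}$ net points. So, with probability greater than $1/2$, the inequality in (c) holds with $(20p)^{|S|}$ in place of $d^{|S|/4}$. Finally, $p\le9t^2m\log d$ and $t^2m\le d^{1/8}$, so that $20p\le d^{1/4}$ for large $d_0$. Thus (a), (b) and (c) hold simultaneously with positive probability. \qed

\begin{thebibliography}{99}
\bibitem{Arazy81} J. Arazy, \emph{Basic sequences, embeddings, and the uniqueness of the symmetric structure in unitary matrix spaces}, J. Funct. Anal. 40 (1981), 302--340.
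\bibitem{Arazy83} J. Arazy, \emph{Isomorphisms of unitary matrix spaces}, in: Banach Space Theory and its Applications, Lecture Notes in Math. 991, Springer, 1983, 1--6.
\bibitem{Bonami} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier 20 (1970), 335--402.
\bibitem{Gowers} W. T. Gowers, \emph{A finite-dimensional normed space with two non-equivalent symmetric bases}, Israel J. Math. 87 (1994), 143--151.
\bibitem{GH} T. Guo and J. Huang, \emph{On Pe\l czy\'nski's problem concerning the uniqueness of symmetric structure}, arXiv:2610.09923.
\bibitem{Haagerup} U. Haagerup, \emph{The Grothendieck inequality for bilinear forms on $C^*$-algebras}, Adv. Math. 56 (1985), 93--116.
\bibitem{HT} U. Haagerup and S. Thorbj\o rnsen, \emph{Random matrices and $K$-theory for exact $C^*$-algebras}, Doc. Math. 4 (1999), 341--450.
\bibitem{Hastings} M. B. Hastings, \emph{Random unitaries give quantum expanders}, Phys. Rev. A 76 (2007), 032315.
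\bibitem{Huang} H. Huang, \emph{Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture}, Ann. of Math. 190 (2019), 949--955.
\bibitem{HS} J. Huang and F. Sukochev, \emph{Hermitian operators and isometries on symmetric operator spaces}, arXiv:2101.03667.
\bibitem{JMST} W. B. Johnson, B. Maurey, G. Schechtman and L. Tzafriri, \emph{Symmetric structures in Banach spaces}, Mem. Amer. Math. Soc. 19 (1979), no. 217.
\bibitem{LS} J. Lindenstrauss and A. Szankowski, \emph{The weak distance between Banach spaces with a symmetric basis}, J. Reine Angew. Math. 373 (1987), 108--147.
\bibitem{MM} E. Meckes and M. Meckes, \emph{Spectral measures of powers of random matrices}, Electron. Commun. Probab. 18 (2013), no. 78.
\bibitem{Pisier} G. Pisier, \emph{Random matrices and subexponential operator spaces}, Israel J. Math. 203 (2014), 223--273; arXiv:1212.2053.
\bibitem{Schutt} C. Sch\"utt, \emph{On the uniqueness of symmetric bases in finite dimensional Banach spaces}, Israel J. Math. 40 (1981), 97--117.
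\bibitem{TJ} N. Tomczak-Jaegermann, \emph{The weak distance between finite-dimensional Banach spaces}, Math. Nachr. 119 (1984), 291--307.
\end{thebibliography}

\end{document}
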